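\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\IA}{\mathrm{IA}}

\title[A short proof of property $(T)$]{A short proof of property
\texorpdfstring{$(T)$}{(T)} for mapping class group quotients}
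\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nowak's criterion for Kazhdan's property~$(T)$ of
the groups $G/K_{[c+1]}$, where $K_{[j]}$ is the lower central series of a
normal subgroup $K$, and we remove its hypothesis on the center of $G/K$.
The proof uses neither an affine realization nor the theorem of Chatterji,
Witte Morris and Shah.

For $\Mod(\Sigma_g)/(\TT_g)_{[c+1]}$, $g\ge3$, and for
$\Aut(F_3)/(\IA_3)_{[c+1]}$, one inequality for conjugacy classes handles
every stage, including the first. It also shows that the Kazhdan constants
decay at most exponentially in $c$.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's property~$(T)$ \cite{Kazhdan,BHV} passes to quotients, but it can
be lost in an extension with abelian or nilpotent kernel. Such extensions
arise from mapping class groups and from automorphism groups of free groups,
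when the kernel of the action on homology is replaced by one of its nilpotent
quotients. Nowak \cite{Nowak} recently found a criterion which shows that
these groups have property~$(T)$. The purpose of this paper is to prove that
criterion and its two principal applications by a simpler argument.

Write $K_{[1]}=K$ and $K_{[j+1]}=[K,K_{[j]}]$ for the lower central series
of a group $K$.

\begin{maintheorem}\label{thm:A}
Let $K$ be a normal subgroup of a countable group $G$, with $K/[K,K]$
finitely generated. Set $\Gamma=G/K$ and $V=(K/[K,K])\otimes_\Z\R$, and
assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ is a lattice in a second-countable locally compact group $S$
which has property~$(T)$.
\item The representation of $\Gamma$ on $V$ induced by conjugation is the
restriction of a continuous representation $\rho:S\to\GL(V)$.
\item The vectors $v$ such that $0$ lies in the closure of $\rho(S)v$
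span $V$.
\end{enumerate}
Then property~$(T)$ holds for all the groups $G/K_{[c+1]}$, $c\ge1$, and
hence for each quotient of $G$ in which $K$ has nilpotent image.
\end{maintheorem}

This contains \cite[Theorem~A]{Nowak}. That theorem requires in addition a
central element of $\Gamma$ with no nonzero fixed vector in $V$. The element
is used there to embed $G/[K,K]$, modulo a finite subgroup, in $V\rtimes S$,
as Hain and Matsumoto \cite{HM} did for the mapping class group. The image is
shown to be a lattice, and $V\rtimes S$ is shown to have property~$(T)$. The
stages $c\ge2$ are then obtained by quoting the theorem of Chatterji, Witte
Morris and Shah on nilpotent normal subgroups \cite[Theorem~1.2]{CWMS}.

We work with representations of the discrete groups themselves. The main
step, Proposition~\ref{prop:main}, concerns an abelian normal subgroup $Z$ of
a group $G$. It says that property~$(T)$ lifts from $G/Z$ to $G$ if there are
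elements $x_1,\dots,x_d$ centralizing $Z$ such that every element of $Z$ has
the form
\[
 [g_1,x_1]\cdots[g_d,x_d],\qquad g_i\in G.
\]
This condition holds automatically for the layers $K_{[c]}/K_{[c+1]}$ with
$c\ge2$. For the stage $c=1$ of Theorem~\ref{thm:A} we add a short argument
with measures on the dual of $V$, in which the extension class plays no role.

In the two principal applications even that argument can be omitted, because
transvections put the first layer in the above form as well, up to finite
index. Let $\Sigma_g$ be the closed oriented surface of genus $g$, let
$\TT_g\subseteq\Mod(\Sigma_g)$ be its Torelli group, and put
\[
 \mathcal Q_{g,c}=\Mod(\Sigma_g)/(\TT_g)_{[c+1]},\qquad
 \mathcal N_{g,c}=\TT_g/(\TT_g)_{[c+1]}.
\]

\begin{maintheorem}[{\cite[Theorem~B]{Nowak}}]\label{thm:B}
If $g\ge3$ and $c\ge1$, then $\mathcal Q_{g,c}$ is an infinite, finitely
generated group with property~$(T)$. It is an extension of $\Sp_{2g}(\Z)$
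whose kernel $\mathcal N_{g,c}$ is a finitely generated nilpotent group with
infinite abelianization.
\end{maintheorem}

For the second application let $H=H_1(F_3;\Z)$, and let $\IA_3$ be the kernel
of the action of $\Aut(F_3)$ on $H$.

\begin{maintheorem}[{\cite[Theorem~C]{Nowak}}]\label{thm:C}
If $c\ge1$, then $\Aut(F_3)/(\IA_3)_{[c+1]}$ is an infinite, finitely
generated group with property~$(T)$. The image of $\IA_3$ in it is a finitely
generated nilpotent group with abelianization
$H^*\otimes\Lambda^2H\cong\Z^9$. Thus a quotient of $\Aut(F_3)$ has
property~$(T)$ whenever the image of $\IA_3$ is nilpotent.
\end{maintheorem}

The case $c=1$ of Theorem~\ref{thm:C} goes back to Lubotzky and Pak
\cite{LP}. Nowak also proves, by an independent argument, that
$\mathcal Q_{g,c}$ is not residually finite for $c\ge2$. We do not treat that
result here.

Our method is closest to that of \cite{CWMS}, which extends Serre's use of
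$\pi\otimes\bar\pi$ for central extensions \cite[Theorem~1.7.11]{BHV}. The
function $\varphi$ in the proof of Lemma~\ref{lem:conj} is a matrix
coefficient of the fibered tensor product introduced in
\cite[Section~3]{CWMS}. In that paper the representation is built from a
system of imprimitivity and a Borel cocycle, and invariant vectors are
recovered from eigenspaces of Hilbert--Schmidt operators. We avoid both
steps: the coefficient is written down directly, and only an upper and a
lower bound for it are used. The theorem of \cite{CWMS} is more general than
what we prove, since it covers relative property~$(T)$ for locally compact
groups.

Three other ideas are borrowed. Deducing property~$(T)$ from bounded products
is Shalom's method \cite{Shalom}. The commutator calculation in
Corollary~\ref{cor:tower} is classical, see \cite[Section~1.2]{Segal}. The
transfer of spectral measures from a torus to a vector space in
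Proposition~\ref{prop:measure} follows Burger \cite{Burger} and Shalom
\cite{Shalom}. Related criteria in terms of measures on the dual group are
due to Cornulier and Tessera \cite{CT}, who note that the passage to measures
needs no splitting, and to Mj and Mondal \cite{MM}, who treat semidirect
products with a Kazhdan group.

Section~\ref{sec:general} contains the general argument and the proof of
Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in
Sections~\ref{sec:torelli} and~\ref{sec:aut}, which do not depend on
Section~\ref{sec:measures}. Section~\ref{sec:final} records the bound on
Kazhdan constants.

\section{A general argument for quotients with nilpotent kernel}
\label{sec:general}

\subsection{Conventions and standard facts}

In this section $G$ is a countable discrete group, and
$[x,y]=xyx^{-1}y^{-1}$. For a unitary representation $(\pi,\HH)$ of $G$, a
vector $\xi\in\HH$ and a subset $X\subseteq G$, put
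\[
 \ell_\xi(g)=\|\pi(g)\xi-\xi\|,\qquad \ell_\xi(X)=\sup_{g\in X}\ell_\xi(g).
\]
Then $\ell_\xi(gh)\le\ell_\xi(g)+\ell_\xi(h)$ and
$\ell_\xi(g^{-1})=\ell_\xi(g)$. The space of vectors fixed by a subgroup $N$
is denoted by $\HH^N$. For $X$ finite and $0<\kappa\le1$, we call
$(X,\kappa)$ a \emph{Kazhdan pair} for $G$ if
\begin{equation}\label{eq:pair}
 \dist(\xi,\HH^G)\le\kappa^{-1}\ell_\xi(X)
 \qquad\text{for all $\pi$ and $\xi$.}
\end{equation}
Property~$(T)$, the existence of a nonzero invariant vector in every
representation with almost invariant vectors, is equivalent to the existence
of a Kazhdan pair \cite[Sections~1.1--1.2]{BHV}. It is inherited by quotients
and by lattices \cite[Theorems~1.3.4 and~1.7.1]{BHV}. We use the same letter
for $X$ and for its image in a quotient.

If $N$ is normal in $G$ and $(X,\kappa)$ is a Kazhdan pair for $G/N$, then
\begin{equation}\label{eq:ext}
 \dist(\xi,\HH^G)\le\dist(\xi,\HH^N)+\kappa^{-1}\ell_\xi(X)
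 \le\ell_\xi(N)+\kappa^{-1}\ell_\xi(X).
\end{equation}
For the first inequality, apply \eqref{eq:pair} to the projection of $\xi$ to
$\HH^N$, noting that this projection commutes with $\pi(G)$. The second holds
because the shortest vector in the closed convex hull of $\pi(N)\xi$ is fixed
by $N$. In particular, property~$(T)$ lifts from $G/N$ to $G$ when $N$ is
finite.

Let $Z$ be an abelian normal subgroup of $G$. The spectral theorem
\cite[Theorem~D.3.1]{BHV} gives a projection-valued measure $P$ on the dual
group $\widehat Z$ with $\pi(z)=\int\chi(z)\,dP(\chi)$. Its values commute
with every operator that commutes with $\pi(Z)$. The complex measures
$\mu_{\xi,\eta}=\langle P(\cdot)\xi,\eta\rangle$ depend sesquilinearly on
$(\xi,\eta)$ and have total variation
$\|\mu_{\xi,\eta}\|\le\|\xi\|\,\|\eta\|$. Let $G$ act on $\widehat Z$ by
$(g\chi)(z)=\chi(g^{-1}zg)$. Comparing Fourier coefficients gives
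\begin{equation}\label{eq:equiv}
 \mu_{\pi(g)\xi,\pi(g)\eta}=g_*\mu_{\xi,\eta}.
\end{equation}

\subsection{Conjugacy classes and products of commutators}

The following inequality is our main tool. To prove it we show that, for an
almost invariant vector $\xi$, every translate $\pi(g)\xi$ can be brought
back close to $\xi$ by a unitary of the form $\int w\,dP$. Such a unitary
commutes with the centralizer of $Z$.

\begin{lemma}\label{lem:conj}
Let $Z$ be an abelian normal subgroup of $G$, and let $X\subseteq G$ be a
finite set such that $(X,\kappa)$ is a Kazhdan pair for $G/Z$. If $x\in G$
centralizes $Z$, then every vector $\xi$ in a unitary representation of $G$
satisfies
\[
 \ell_\xi(g^{-1}xg)\le\ell_\xi(x)+6\kappa^{-1}\ell_\xi(X)
 \qquad\text{for all }g\in G.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\xi\|=1$. Since $G$ is countable, there is a finite
positive measure $m$ on $\widehat Z$ with respect to which each
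$\mu_{\pi(g)\xi,\pi(h)\xi}$ has a density $f_{g,h}$. For finitely supported
coefficients $c_g\in\Q+i\Q$, the function $\sum c_g\bar c_hf_{g,h}$ is the
density of the positive measure $\mu_{\theta,\theta}$, where
$\theta=\sum c_g\pi(g)\xi$. There are countably many such choices. Hence the
kernel $(g,h)\mapsto f_{g,h}(\chi)$ is positive semidefinite for almost every
$\chi$, and in particular $|f_{g,h}|^2\le f_{g,g}f_{h,h}$. Define
\[
 k(g,h)=\int_{\widehat Z}\frac{|f_{g,h}|^2}{\sqrt{f_{g,g}f_{h,h}}}\,dm,
\]
with $0/0=0$. The integrand is the product of the positive semidefinite
kernels $f_{g,h}$, $\overline{f_{g,h}}$ and $f_{g,g}^{-1/2}f_{h,h}^{-1/2}$
(where $0^{-1/2}$ is read as $0$), so $k$ is positive semidefinite by Schur's
product theorem. The integrand is homogeneous of degree one in the densities,
so $k$ does not depend on the choice of $m$. Replacing $m$ by $t_*m$ and
using \eqref{eq:equiv}, we get $k(tg,th)=k(g,h)$ for $t\in G$. Thus
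$\varphi(g)=k(g,1)$ is a real function of positive type on $G$.

Put $M(g)=\int|f_{g,1}|\,dm$. Then
\begin{equation}\label{eq:bounds}
 |\langle\pi(g)\xi,\xi\rangle|^2\le M(g)^2\le\varphi(g)\le M(g).
\end{equation}
The first inequality holds since
$\langle\pi(g)\xi,\xi\rangle=\int f_{g,1}\,dm$. The second follows from the
Cauchy--Schwarz inequality and $\int\sqrt{f_{g,g}f_{1,1}}\,dm\le1$. The third
follows from $|f_{g,1}|\le\sqrt{f_{g,g}f_{1,1}}$.

For $z\in Z$ we have $f_{z,1}(\chi)=\chi(z)f_{1,1}(\chi)$, so $M(z)=1$ and
$\varphi(z)=1$. The GNS construction \cite[Theorem~C.4.10]{BHV} therefore
gives a unit vector $\zeta$ in a unitary representation of $G/Z$ with
$\ell_\zeta(g)^2=2-2\varphi(g)$. The number
$1-|\langle\pi(g)\xi,\xi\rangle|^2$ is the squared distance from $\pi(g)\xi$
to the line through $\xi$, so it is at most $\ell_\xi(g)^2$. Thus
$\ell_\zeta\le\sqrt2\,\ell_\xi$ by \eqref{eq:bounds}, and \eqref{eq:pair} for
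$G/Z$ gives
\[
 \ell_\zeta(G)\le2\kappa^{-1}\ell_\zeta(X)\le3\kappa^{-1}\ell_\xi(X).
\]

Now fix $g$, and choose a Borel function $w$ with $|w|=1$ and
$wf_{g,1}=|f_{g,1}|$. The operator $U=\int w\,dP$ is unitary, and the unit
vector $\eta=U\pi(g)\xi$ satisfies
$\langle\eta,\xi\rangle=M(g)\ge\varphi(g)$. Hence
$\|\eta-\xi\|\le\ell_\zeta(g)$. Since $U$ commutes with $\pi(x)$,
\[
 \ell_\xi(g^{-1}xg)=\ell_{\pi(g)\xi}(x)=\ell_\eta(x)
 \le\ell_\xi(x)+2\|\eta-\xi\|
 \le\ell_\xi(x)+6\kappa^{-1}\ell_\xi(X).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
Let $Z$ be an abelian normal subgroup of $G$, and let $x_1,\dots,x_d\in G$
centralize $Z$. Suppose that each element of $Z$ can be written as
$[g_1,x_1]\cdots[g_d,x_d]$ with $g_i\in G$. If $G/Z$ has property~$(T)$, then
so does $G$.
\end{proposition}

\begin{proof}
Take a Kazhdan pair $(X,\kappa)$ for $G/Z$, where $X\subseteq G$ contains the
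$x_i$. By Lemma~\ref{lem:conj},
\[
 \ell_\xi([g,x_i])\le\ell_\xi(gx_ig^{-1})+\ell_\xi(x_i)
 \le8\kappa^{-1}\ell_\xi(X)\qquad(g\in G).
\]
Hence $\ell_\xi(Z)\le8d\kappa^{-1}\ell_\xi(X)$. By \eqref{eq:ext},
$(X,\kappa/(8d+1))$ is a Kazhdan pair for $G$.
\end{proof}

\subsection{Nilpotent stages and unipotent elements}

We apply Proposition~\ref{prop:main} twice. The first application reduces all
stages to the first one.

\begin{corollary}\label{cor:tower}
Let $K$ be a normal subgroup of $G$ with $K/[K,K]$ finitely generated. If
$G/[K,K]$ has property~$(T)$, then so does $G/K_{[c+1]}$ for each $c\ge1$.
\end{corollary}

\begin{proof}
Let $x_1,\dots,x_d\in K$ generate $K$ modulo $[K,K]$. We use induction on
$c$. Let $c\ge2$, and pass to the quotient so that $K_{[c+1]}=1$. Then
$Z=K_{[c]}$ is normal in $G$ and central in $K$, and $G/Z$ has property~$(T)$
by induction.

The commutator map $K_{[c-1]}\times K\to Z$ has central values, so it is a
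homomorphism in each variable. Consequently each set
$Z_i=\{[y,x_i]:y\in K_{[c-1]}\}$ is a subgroup of $Z$, and $[y,x]$ depends on
$x$ only modulo $[K,K]$. The subgroup $Z_1\cdots Z_d$ thus contains all
values of the commutator map. These generate $Z$, so $Z=Z_1\cdots Z_d$ and
Proposition~\ref{prop:main} applies.
\end{proof}

For the first stage we may discard the torsion subgroup of $K/[K,K]$, which
is finite and normal in $G/[K,K]$. We are left with an extension of countable
groups
\begin{equation}\label{eq:E}
 1\longrightarrow A\longrightarrow E\longrightarrow\Gamma\longrightarrow1,
 \qquad A\cong\Z^r.
\end{equation}
We write $A$ additively and regard it as a $\Gamma$-module. Call $z\in A$ a
\emph{shear vector} if there are $\gamma\in\Gamma$ and $a\in A$ with
$\gamma a=a+z$ and $\gamma z=z$.

\begin{corollary}\label{cor:shear}
In \eqref{eq:E}, suppose that $\Gamma$ has property~$(T)$ and that the shear
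vectors generate a subgroup $Z$ of finite index in $A$. Then $E$ has
property~$(T)$.
\end{corollary}

\begin{proof}
The set of shear vectors is $\Gamma$-invariant, so $Z$ is normal in $E$. The
group $E/Z$ has property~$(T)$ because $A/Z$ is finite. Choose shear vectors
$z_1,\dots,z_d$ generating $Z$, with corresponding elements $\gamma_i$ and
$a_i$, and lift $\gamma_i$ to $u_i\in E$. Then
\[
 [u_i^n,a_i]=\gamma_i^na_i-a_i=nz_i\qquad(n\in\Z).
\]
So Proposition~\ref{prop:main} applies with $x_i=a_i$.
\end{proof}

\subsection{Invariant measures and proof of Theorem~\ref{thm:A}}
\label{sec:measures}

The module in Theorem~\ref{thm:A} need not have nonzero shear vectors. In
that generality we replace Corollary~\ref{cor:shear} by the following
statement, in which $V^*=\Hom(A,\R)$ carries the dual action of $\Gamma$.

\begin{proposition}\label{prop:measure}
In \eqref{eq:E}, suppose that $\Gamma$ has property~$(T)$ and preserves no
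Borel probability measure on $V^*\setminus\{0\}$. Then $E$ has
property~$(T)$.
\end{proposition}

\begin{proof}
Identify $V^*$ with $\R^r$ and $\widehat A$ with $\R^r/\Z^r$. The projection
$V^*\to\widehat A$ is $\Gamma$-equivariant. Let $j$ be its section with
values in $[-\frac12,\frac12)^r$. For each $\gamma\in\Gamma$ we have
$\gamma j=j\gamma$ on some open neighborhood $O_\gamma$ of $0$ in
$\widehat A$.

Let $\xi_n$ be unit vectors in a unitary representation $(\pi,\HH)$ of $E$,
with $\ell_{\xi_n}(g)\to0$ for each $g\in E$. Put $\mu_n=\mu_{\xi_n,\xi_n}$
and $\nu_n=j_*\mu_n$. Every Fourier coefficient of $\mu_n$ tends to $1$, so
$\mu_n\to\delta_0$ weakly and $\mu_n(O_\gamma)\to1$. If $g$ lifts $\gamma$,
then $\|\gamma_*\mu_n-\mu_n\|\le2\ell_{\xi_n}(g)$ by \eqref{eq:equiv}.
Therefore
\begin{align*}
 \|\gamma_*\nu_n-\nu_n\|
 &\le\|(\gamma j)_*\mu_n-(j\gamma)_*\mu_n\|+\|\gamma_*\mu_n-\mu_n\|\\
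 &\le2\bigl(1-\mu_n(O_\gamma)\bigr)+2\ell_{\xi_n}(g)\longrightarrow0.
\end{align*}

Let $m$ be a convex combination, with positive coefficients, of the countably
many measures $\gamma_*\nu_n$. It is quasi-invariant, so $\Gamma$ acts
unitarily on $L^2(V^*\setminus\{0\},m)$ by
$\gamma\cdot f=(d\gamma_*m/dm)^{1/2}\,f\circ\gamma^{-1}$. We have
$|\gamma\cdot f|^2m=\gamma_*(|f|^2m)$, so by hypothesis there is no nonzero
invariant vector. Let $f_n$ be the restriction of $(d\nu_n/dm)^{1/2}$ to
$V^*\setminus\{0\}$. Since $|\sqrt a-\sqrt b|^2\le|a-b|$ for $a,b\ge0$,
\[
 \|\gamma\cdot f_n-f_n\|^2\le\|\gamma_*\nu_n-\nu_n\|\longrightarrow0.
\]
Now \eqref{eq:pair} for $\Gamma$ gives $\|f_n\|\to0$. But
\[
 \|f_n\|^2=1-\mu_n(\{0\})=\dist(\xi_n,\HH^A)^2.
\]
Hence $\dist(\xi_n,\HH^E)\to0$ by \eqref{eq:ext}, and $\HH^E\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The lattice $\Gamma$ has property~$(T)$. Suppose that it preserves a
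probability measure $\nu$ on $V^*\setminus\{0\}$. Integrating $s_*\nu$
against the invariant probability measure on $S/\Gamma$ gives an
$S$-invariant probability measure $\bar\nu$ on $V^*\setminus\{0\}$. The
function
\[
 F(v)=\int\min\{1,|\lambda(v)|\}\,d\bar\nu(\lambda)
\]
on $V$ is continuous and $S$-invariant, and $F(0)=0$. By (iii), $F$ vanishes
on a basis of $V$. Then $\bar\nu$-almost every $\lambda$ is zero, a
contradiction.

By Proposition~\ref{prop:measure}, the quotient of $G/[K,K]$ by the finite
torsion subgroup of $K/[K,K]$ has property~$(T)$. Hence so does $G/[K,K]$,
and by Corollary~\ref{cor:tower} so does each $G/K_{[c+1]}$. A quotient of
$G$ in which $K$ has nilpotent image is a quotient of one of these groups.
\end{proof}

\section{Quotients of the mapping class group}
\label{sec:torelli}

\subsection{The Johnson module}

Let $g\ge3$ and $H_g=H_1(\Sigma_g;\Z)$. Denote the intersection form by
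$\omega$ and the dual bivector by $\Omega\in\Lambda^2H_g$. The action on
$H_g$ identifies $\Mod(\Sigma_g)/\TT_g$ with $\Sp_{2g}(\Z)$. This group is
generated by the transvections
\[
 t_a(x)=x+\omega(x,a)a,\qquad a\in H_g,
\]
see \cite[Chapter~6]{FM}, and it has property~$(T)$
\cite[Sections~1.5 and~1.7]{BHV}. As in \cite{Nowak}, the topological input
is the following.

\begin{theorem}[Johnson \cite{JohnsonI,JohnsonIII}]\label{thm:johnson}
For $g\ge3$, the group $\TT_g$ is finitely generated. Its abelianization
modulo torsion is isomorphic, as an $\Sp_{2g}(\Z)$-module, to
$A_g=\Lambda^3H_g/(H_g\wedge\Omega)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:B}}

The transvection $t_a$ fixes $a$ and moves every vector by a multiple of $a$.
So $t_a-1$ maps $\Lambda^3H_g$ into $a\wedge\Lambda^2H_g$ and vanishes on
that subgroup. Thus $(t_a-1)^2=0$ on $A_g$, and $(t_a-1)A_g$ consists of
shear vectors.

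Let $Z\subseteq A_g$ be the submodule generated by the shear vectors. Every
transvection acts trivially on $A_g/Z$, hence so does all of $\Sp_{2g}(\Z)$.
Since $-I$ acts on $A_g$ as $-1$, we get $2A_g\subseteq Z$, so $Z$ has finite
index. By Theorem~\ref{thm:johnson} and Corollary~\ref{cor:shear}, the
quotient of $\mathcal Q_{g,1}$ by the finite torsion subgroup of
$\mathcal N_{g,1}$ has property~$(T)$. Hence so does $\mathcal Q_{g,1}$, and
by Corollary~\ref{cor:tower} so does each $\mathcal Q_{g,c}$.

By definition, $\mathcal N_{g,c}$ is nilpotent and
$\mathcal Q_{g,c}/\mathcal N_{g,c}\cong\Sp_{2g}(\Z)$. By
Theorem~\ref{thm:johnson}, $\mathcal N_{g,c}$ is finitely generated and maps
onto $A_g$, whose rank is at least $\binom{2g}{3}-2g>0$. The remaining
assertions follow. \qed

\section{Automorphisms of the free group of rank three}
\label{sec:aut}

\subsection{The abelianization of the kernel}

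The quotient $\Aut(F_3)/\IA_3$ is $\GL_3(\Z)$, which has property~$(T)$
\cite[Sections~1.4 and~1.7]{BHV}. The group $\IA_3$ is finitely generated
\cite{Magnus}, and its abelianization is isomorphic to $H^*\otimes\Lambda^2H$
as a $\GL_3(\Z)$-module, see \cite[Section~4]{Satoh}.

\subsection{Proof of Theorem~\ref{thm:C}}

Fix a basis $e_1,e_2,e_3$ of $H$. The group $H^*\otimes\Lambda^2H$ is
generated by the vectors $z=e_i^*\otimes(e_j\wedge e_k)$ with $j\ne k$. Since
exchanging $j$ and $k$ only changes the sign, we may also require $j\ne i$.
Let $l$ be the index different from $j$ and $k$. Let $\gamma$ send $e_l$ to
$e_l+e_j$ and fix $e_j$ and $e_k$. It fixes $e_i^*$ because $i\ne j$. For
$a=e_i^*\otimes(e_l\wedge e_k)$ we obtain
\[
 \gamma a=a+z,\qquad \gamma z=z.
\]
Thus shear vectors generate the module, and Corollaries~\ref{cor:shear}
and~\ref{cor:tower} give property~$(T)$ for every $c$. The other assertions
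are immediate from the facts just recalled. \qed

\section{Final remarks}
\label{sec:final}

\subsection{Kazhdan constants and the nilpotency class}

Hadad \cite{Hadad} bounded the Kazhdan constants of the tame automorphism
groups of free nilpotent groups. The problem of finding explicit bounds for
$G/K_{[c+1]}$ is raised in \cite[Section~7.1]{Nowak}, and our proof supplies
one. Let $(X,\kappa)$ be a Kazhdan pair for $G/[K,K]$, where $X\subseteq G$
contains $d$ elements of $K$ that generate $K/[K,K]$. The proof of
Corollary~\ref{cor:tower} uses these same elements at every step, and each
step loses a factor $8d+1$. Hence
\[
 \bigl(X,\ \kappa\,(8d+1)^{1-c}\bigr)
\]
is a Kazhdan pair for $G/K_{[c+1]}$. We do not know whether there is a bound
independent of $c$ for the groups of Theorems~\ref{thm:B} and~\ref{thm:C}.

\subsection{The affine criterion}

In \cite[Theorem~2.11]{Nowak} the hypothesis on the center is weakened to the
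vanishing of the class of \eqref{eq:E} in $H^2(\Gamma;V)$, and the image $N$
of $K$ is allowed to be finite-by-nilpotent. Theorem~\ref{thm:A} implies this
version too. It puts no condition on the extension class, and if $N$ is
finite-by-nilpotent then some $N_{[c+1]}$ is a finite normal subgroup,
through which property~$(T)$ lifts.

\end{document}
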